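# Orbit configuration spaces of reflection groups: integral cohomology and a sharp formality threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Chen computed the integral cohomology ring of the orbit configuration spaces of the standard action of $\mathbb Z_k^m$ on $\mathbb C^m$. We compute it for every finite complex or real reflection group acting in dimension $m\ge2$. For an arbitrary finite linear group we determine the ring up to an associated graded. We also decide formality for all complex reflection groups. If $m\ge 2$ and there are no nonzero invariant vectors, the space of $n$ points is formal exactly when $n\le m$.

## 1. Introduction

Let a finite group $G$ act linearly on a finite-dimensional real or complex vector space $V\ne0$. Let $\Gamma$ be a simple graph with $n$ vertices. Put $M=V^n$ and
$$F=F_G(V,\Gamma)=\{v\in M:\ Gv_i\ne Gv_j\text{ for every edge }ij\}.$$
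For the complete graph we write $F_G(V,n)$. Coefficients are integral unless stated otherwise.

### Previous results

Free and almost free actions were studied by Xicoténcatl [X], Feichtner–Ziegler [FZ], Bibby–Gadish [BG] and others. A nontrivial reflection group in dimension at least two is never almost free.

The best result I know for such actions is Chen's [C]. For $\mathbb Z_k^m$ acting on $\mathbb C^m$ with $m\ge2$, he determines the integral cohomology ring, and he suggests general reflection groups as a further case. For $\mathbb Z_2^m$ acting on $\mathbb R^m$ he obtains an associated graded of the mod 2 ring. Li [L] describes that mod 2 ring as the cohomology of a combinatorial differential algebra.

The general theory of complex subspace arrangements [GM, DGM, dLS] reduces the ring to the homology of intersection lattices, but does not compute that homology. Complements with geometric lattice are formal [FY], but our lattices are generally not geometric. Non-formal examples are known among coordinate subspace arrangements [DS] and among orbit configuration spaces of free actions on $S^3$ [LS].

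### Notation

Let $\Pi$ be the lattice of partitions of the vertex set whose blocks are connected in $\Gamma$. Its rank function is $r(\pi)=n-\#\{\text{blocks}\}$. Let $Z_\pi\subset M$ be the locus where the points of each block lie in one orbit. For a set $S$ of edges, $Z_S$ means $Z_\pi$ for the partition $\pi$ into components of $S$. Thus $F=M\setminus\bigcup_e Z_e$.

Let $A=\bigoplus_\pi A_\pi$ be the Orlik–Solomon algebra of $\Gamma$, with generators $a_e$ placed in degree $-1$. The group $A_\pi$ is free of rank $\mu_\pi=|\mu(\hat0,\pi)|$. It has a basis of monomials $a_T$ indexed by certain forests $T$ with components $\pi$ [OT].

Suppose $V=\mathbb C^m$. A *flat* is an intersection of subspaces $\{v_i=gv_j\}$, with $ij$ an edge and $g\in G$; we include $M$. A *flag* of length $\ell$ is a chain of flats $y_0\supsetneq\dots\supsetneq y_\ell$. Its *weight* is $c=\operatorname{codim}y_\ell$ and its degree is $2c-\ell$. Flags form a basis of a graded commutative dg ring $I$, with
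$$d(y_0,\dots,y_\ell)=\sum_{i<\ell}(-1)^i(y_0,\dots,\widehat{y_i},\dots,y_\ell).$$
The product of $(y_0,\dots,y_k)$ and $(y'_0,\dots,y'_l)$ is zero unless $y_k+y'_l=M$. In that case it is the Eilenberg–Zilber product
$$\sum\pm\,(y_{i_0}\cap y'_{j_0},\dots,y_{i_{k+l}}\cap y'_{j_{k+l}}),$$
summed with shuffle signs over lattice paths from $(0,0)$ to $(k,l)$.

For a flat $x\subset Z_\pi$, put $f(\pi,x)=\operatorname{codim}x-m\,r(\pi)$. Let $\mathrm{St}(\pi,x)$ be the group of cocycles in the span of the flags of length $f(\pi,x)$ that end in $x$ and have $y_0\subset Z_\pi$.

### New results

**Theorem A.** *Let $W$ be a finite complex reflection group on $V=\mathbb C^m$, with $m\ge2$. There is a ring isomorphism*
$$H^*(F_W(V,\Gamma))\cong\bigoplus_{\pi\in\Pi}\ \bigoplus_{x\subset Z_\pi}A_\pi\otimes \mathrm{St}(\pi,x),$$
*where*
$$(a\otimes u)(a'\otimes u')=(-1)^{f(\pi,x)\,r(\pi')}\,aa'\otimes uu'.$$
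*The summand $(\pi,x)$ has degree $(2m-1)r(\pi)+f(\pi,x)$. The cohomology is torsion-free, with Poincaré polynomial*
$$\sum_{\pi}\mu_\pi\,t^{(2m-1)r(\pi)}\prod_{B\in\pi}P_{|B|}(t),\qquad
P_a(t)=\sum_{X\subseteq Y}\mu(Y,X)\,[W:W_Y]^{a-1}(-t)^{\operatorname{codim}X}.$$
*Here $X,Y$ run over the intersection lattice of the reflecting hyperplanes, and $W_Y$ is the pointwise stabilizer of $Y$.*

For $W=\mathbb Z_k^m$ we get $P_a=(k^{a-1}+(k^{a-1}-1)t)^m$, and the nonzero groups $\mathrm{St}(\pi,x)$ are Chen's groups $\mathrm{BCp}(\theta)$. This recovers his main theorem. (The Koszul sign above is needed for graded commutativity and is omitted in his printed formula.) For $S_3$ acting on $\mathbb C^2$ we get, for example, $P_2=6+9t+4t^2$.

**Theorem B.** *Let $W$ be a finite complex reflection group on $V=\mathbb C^m$. Then $F_W(V,n)$ is rationally formal if and only if $m=1$, or $V^W\neq0$, or $n\le m$.*

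The obstruction is an $(m+1)$-fold matric Massey product. Thus for $k,m\ge2$ and $n>m$, Chen's ring is not a rational model of $F_{\mathbb Z_k^m}(\mathbb C^m,n)$.

Now let $W$ be a finite real reflection group on $\mathbb R^m$, with open chamber $D$ and simple reflections $\Sigma$. The ordinary configuration space $F_1(D,\Gamma)\cong F_1(\mathbb R^m,\Gamma)$ has cohomology ring $R=\bigoplus_\pi R_\pi$. Here $R_\pi$ is spanned by the products of the standard degree $m-1$ edge classes over forests with components $\pi$. Each $w\in W^n$ gives an embedding $\iota_w:F_1(D,\Gamma)\to F$, $v\mapsto wv$.

Let $\mathcal H_\pi$ be the group of functions $h:W^n\to\mathbb Z$ such that
$$\sum_{u\in\{1,s\}^B}\det(u)\,h(wu)=0\qquad\text{for all }w\in W^n,\ s\in\Sigma,\ B\in\pi.$$

**Theorem C.** *For $m\ge2$, the ring homomorphism*
$$(\iota_w^*)_w:H^*(F_W(\mathbb R^m,\Gamma))\to \operatorname{Fun}(W^n,\mathbb Z)\otimes R$$
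*is injective, with image $\bigoplus_\pi\mathcal H_\pi\otimes R_\pi$. The Poincaré polynomial is*
$$\sum_\pi\mu_\pi\,t^{(m-1)r(\pi)}\prod_{B\in\pi}N_{|B|},\qquad N_a=\sum_{J\subseteq\Sigma}(-1)^{|J|}[W:\langle J\rangle]^a.$$

Even for $W=\mathbb Z_2^m$, this replaces the mod 2 results of [C, L] by the integral ring.

**Theorem D.** *For every finite group $G$ and every real representation $V\ne0$, there is an additive isomorphism*
$$H^*(F_G(V,\Gamma))\cong\bigoplus_\pi A_\pi\otimes H^*(M,M\setminus Z_\pi).$$
*The right side, with the Orlik–Solomon and relative cup products, is the associated graded ring of a multiplicative filtration on the left side.*

"Associated graded" cannot be dropped here. For $G=\{\pm1\}$ we have $F_G(\mathbb C^m,2)\simeq S^{2m-1}\times S^{2m-1}$, whereas all products of positive-degree elements on the right vanish. With $m=1$, this example also shows that Theorem A needs $m\geq 2$.

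## 2. An Orlik–Solomon resolution

The construction in this section is a variant of those in [CLW, P]. A *support system* is a dg ring $I$ with two-sided dg ideals $I_Z$, indexed by the unions $Z$ of sets $Z_\pi$, such that
$$I_\emptyset=0,\qquad I_M=I,\qquad I_{Z\cap Z'}=I_Z\cap I_{Z'},\qquad I_{Z\cup Z'}=I_Z+I_{Z'}.$$
Give $A$ its usual derivation $\partial$, with $\partial a_e=1$.

**Lemma 1.** *The projection from the dg subring $K=\bigoplus_\pi A_\pi\otimes I_{Z_\pi}$ of $A\otimes I$ to $I/I_{M\setminus F}$ is a quasi-isomorphism of dg rings.*

*Proof.* Let $Y$ be a union of sets $Z_\pi$, let $E$ be a set of edges, and put $Z=\bigcup_{e\in E}Z_e$. Using exterior monomials $a_S$ and the differential $\partial$, we claim that
$$\bigoplus_{S\subseteq E}a_S\otimes I_{Y\cap Z_S}\quad\text{is a resolution of}\quad I_Y/I_{Y\cap Z}.\tag{1}$$
This follows by induction on $|E|$. Adding an edge $e$ forms the cone of a map of resolutions. That map lifts the injection
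$$I_{Y\cap Z_e}/I_{Y\cap Z_e\cap Z}\to I_Y/I_{Y\cap Z},$$
whose cokernel is $I_Y/I_{Y\cap(Z\cup Z_e)}$.

Let $\widetilde K$ be the total complex of (1) for $Y=M$ and all edges. Filter the natural map $\widetilde K\to K$ by the rank of $\pi$. Its graded pieces are the maps $\widetilde A_\pi\otimes I_{Z_\pi}\to A_\pi\otimes I_{Z_\pi}$, where $\widetilde A_\pi$ is the relative atomic complex, spanned by the edge sets with components $\pi$. By Folkman's theorem [F], the homology of $\widetilde A_\pi$ is concentrated in $|S|=r(\pi)$. There it equals $A_\pi$, by the Orlik–Solomon relations. Hence $\widetilde A_\pi\to A_\pi$ is a homotopy equivalence of free complexes, and $\widetilde K\to K$ is a quasi-isomorphism. ∎

Filtering $K$ by rank gives a multiplicative spectral sequence, natural in the support system:
$$E_1=\bigoplus_\pi A_\pi\otimes H^*(I_{Z_\pi})\ \Longrightarrow\ H^*(I/I_{M\setminus F}).\tag{2}$$
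Its differentials raise degree by one and strictly lower rank. We use two support systems.

**Sheaves.** For $U\subseteq M$ open, take the sections over $U$ of the multiplicative Godement resolution of $\mathbb Z$. Let $I_Z$ consist of the sections supported in $Z$. The axioms hold because the sheaves are flasque. Then $H^*(I_Z)=H^*(U,U\setminus Z)$, and (2) converges to $H^*(F\cap U)$.

**Flags.** For complex $V$, take the ring $I$ of §1 and let $I_Z$ be spanned by the flags with $y_0\subset Z$. The axioms hold because flats are irreducible. The quotient $C=I/I_{M\setminus F}$ has as basis the flags with $y_0=M$. We use two known facts about it:

* $H^*(C)\cong H^*(F)$ as rings [dLS, Theorem 5.2; DGM].
* $C\otimes\mathbb Q$ is a commutative dg model for the rational homotopy type of $F$ ([DP] and [Y, Corollaries 4.7 and 5.3]; see [FY, §2.3]).

As a complex, $C=\bigoplus_xC_x$, where $x$ is the last flat of a flag. The spectral sequence (2) splits in the same way.

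## 3. Proof of Theorem A

The key point is that $Z_\pi$ is a set-theoretic complete intersection. Dufresne and Jeffries [DJ] used a related link between invariants and the local cohomology of $Z_e$.

**Lemma 2.** *For a complex reflection group, $H^*(I_{Z_\pi})=\bigoplus_{x\subset Z_\pi}\mathrm{St}(\pi,x)$.*

*Proof.* Fix $x\subset Z_\pi$ and put $c=\operatorname{codim}x$, $r=r(\pi)$, $f=c-mr$. The flags of $I_{Z_\pi}$ ending in $x$ form the augmented chain complex of the poset
$$Q=\{y:\ x\subsetneq y\subset Z_\pi\},$$
with length $\ell$ corresponding to dimension $\ell-1$. All components of $Z_\pi$ have codimension $mr$, so $\ell\le f$. It remains to show that $\widetilde H_{\ell-1}(Q)=0$ for $\ell<f$.

If $r=0$, then either $f=0$ or $Q$ is a cone with apex $M$. Suppose $r>0$. Let $\mathbb B$ be a small complex $c$-dimensional ball, transverse to $x$ at a generic point. Then $\mathbb B\setminus Z_\pi$ is homeomorphic to the complement in $M/x$ of the subspaces $y/x$ with $y\in Q\cup\{x\}$. By the Goresky–MacPherson formula [GM], $\widetilde H_{\ell-1}(Q)$ is a summand of $\widetilde H^{2c-1-\ell}(\mathbb B\setminus Z_\pi)$.

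The invariant ring of $W$ has $m$ generators $\theta_1,\dots,\theta_m$ [ST], and they separate orbits. Thus $Z_\pi$ is cut out by the $mr$ polynomials $\theta_k(v_i)-\theta_k(v_j)$, where $ij$ runs over a spanning forest of $\pi$. Their nonvanishing loci cover $\mathbb B\setminus Z_\pi$. Every intersection of these loci is a Stein manifold of dimension $c$, so it has no integral cohomology above degree $c$. By Mayer–Vietoris,
$$H^i(\mathbb B\setminus Z_\pi)=0\qquad\text{for } i>c+mr-1.$$
For $i=2c-1-\ell$, this inequality is exactly $\ell<f$. ∎

The part of $E_1$ of rank $r$ and weight $c$ therefore lies in the single degree
$$2c-(c-mr)-r=c+(m-1)r.\tag{3}$$
Differentials preserve weight, lower rank and raise degree, so they vanish. Since $m\ge2$, weight and degree determine $r$. Hence the rank filtration has at most one jump in each weight and degree, which identifies $H^*(C)$ canonically with $E_1$. The identification is multiplicative because weight and degree, and hence the value of $r$ in (3), are additive. This proves the ring statement. Each $\mathrm{St}(\pi,x)$ is a subgroup of a free abelian group, so there is no torsion.

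For the ranks, Lemma 2 and Hall's chain formula for the Möbius function give
$$(-1)^{f(\pi,x)}\operatorname{rk}\mathrm{St}(\pi,x)=\sum_{x\subseteq y\subset Z_\pi}\mu(y,x).$$
By Möbius inversion, this is an identity of indicator functions:
$$\mathbf 1_{Z_\pi}=\sum_x(-1)^{f(\pi,x)}\operatorname{rk}\mathrm{St}(\pi,x)\,\mathbf 1_x.\tag{4}$$
Indicator functions of distinct subspaces are linearly independent. So we obtain $\sum_x\operatorname{rk}\mathrm{St}(\pi,x)\,t^{f(\pi,x)}$ from *any* expansion of $\mathbf 1_{Z_\pi}$ in such functions, by substituting $(-t)^{\dim Z_\pi-\dim x}$ for $\mathbf 1_x$.

Now $Z_\pi=\prod_{B\in\pi}Z(B)$, where $Z(B)\subset V^B$ consists of the tuples lying in one orbit. For an intersection $Y$ of reflecting hyperplanes, let $Y^\circ$ be $Y$ minus all smaller intersections. Its points have stabilizer $W_Y$, by Steinberg's theorem. If $|B|=a$, then $Z(B)$ is the disjoint union of the sets
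$$\{(v,w_2v,\dots,w_av):v\in Y^\circ\},\qquad w_2,\dots,w_a\in W/W_Y.$$
Since $\mathbf 1_{Y^\circ}=\sum_{X\subseteq Y}\mu(Y,X)\mathbf 1_X$, the block $B$ contributes the factor $P_a(t)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $\Gamma$ is complete and coefficients are rational. If $m=1$, then $F$ is a complex hyperplane complement, which is formal by Brieskorn's theorem [OT]. Assume $m\ge2$.

Let $C^+$ and $H^+$ be the positive-degree parts of $C$ and $H^*(C)$. Choose a weight-preserving contraction of $C^+$ onto $H^+$. Homotopy transfer [CG] gives a minimal $C_\infty$-structure $(\mathsf m_k)$ on $H^+$ and an $A_\infty$-morphism $(\mathsf p_k):C^+\to H^+$. Both preserve weight, and $\mathsf p_1$ sends a cocycle to its class. Since $\mathsf m_k$ has degree $2-k$, formula (3) gives
$$\mathsf m_k=0\quad\text{unless}\quad k=2+j(m-1)\text{ for some }j\ge0.\tag{5}$$
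In that case $\mathsf m_k$ lowers total rank by $j$.

### 4.1. The formal cases

Suppose $n\le m$. Every class in $H^+$ has rank at least one. For $j\geq1$, an output of $\mathsf m_k$ therefore has rank at least $k-j=2+j(m-2)\ge m$. But all ranks are at most $n-1<m$. So only $\mathsf m_2$ survives, and $C$ is formal.

Suppose $V^W\ne0$, and choose an invariant splitting $V=V^W\oplus V'$. Each flat $x$ splits accordingly, and its part in $(V^W)^n$ is the diagonal subspace of a partition $\pi_x$. If $x+x'=M$, these diagonal subspaces are transverse. Hence
$$\delta(x)=\operatorname{codim}x+(m-1)r(\pi_x)$$
is additive on nonzero products.

If $\mathrm{St}(\pi,x)\ne0$, then (4) and inclusion–exclusion show that $x$ is an intersection of components of $Z_\pi$. So $\pi=\pi_x$, and by (3) the cohomology of $C_x$ lies in degree $\delta(x)$. The sum of canonical truncations $\bigoplus_x\tau_{\le\delta(x)}C_x$ is then a dg subalgebra that maps quasi-isomorphically to both $C$ and $H^*(C)$. Thus $C$ is formal.

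### 4.2. A Massey product

From now on $V^W=0$ and $n>m$. All degrees $d_i$ of $W$ exceed one. The Shephard–Todd formula $\sum_gt^{\dim V^g}=\prod_i(t+d_i-1)$ [ST] therefore provides $g\in W$ with $V^g=0$.

Label the points $v_0,\dots,v_{n-1}$, and put
$$E_{st}=\{v_s=v_t\}\quad(0\le s<t\le m),\qquad E_{s\infty}=\{v_s=gv_0\}\quad(1\le s\le m).$$
Let $e_{st}=(M,E_{st})\in C$, allowing $t=\infty$, and set $e_{0\infty}=0$. These are cocycles of odd degree $2m-1$.

If $e=(M,E)$ is one of these flags and $E+y_\ell=M$, then
$$e\cdot(y_0,\dots,y_\ell)=\sum_{k=0}^{\ell}(-1)^k(y_0,\dots,y_k,\,y_k\cap E,\dots,y_\ell\cap E).\tag{6}$$
For $s<t<u$, put $\alpha(s,t,u)=e_{st}e_{tu}+e_{tu}e_{su}+e_{su}e_{st}$. Unless $(s,u)=(0,\infty)$, the three subspaces involved are pairwise transverse and have the same pairwise intersection. In that case (6) gives $\alpha(s,t,u)=0$ in $C$.

We use matrices with rows and columns indexed by the subsets of $\{0,\dots,m\}$. Define $\omega$ by
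$$\omega_{T,\,T\setminus s}=e_{s^-s}-e_{ss^+}\qquad(s\in T),$$
with all other entries zero. Here $s^-$ and $s^+$ are the neighbours of $s$ in $T\cup\{\infty\}$, and the first term is omitted if $s=\min T$.

Consider the entry $(T,T\setminus\{s,t\})$ of $\omega^2$. If $s,t$ are not adjacent in $T$, it vanishes by anticommutativity. If $a<s<t<b$ are consecutive in $T\cup\{\infty\}$, it is
$$(e_{as}-e_{st})(e_{at}-e_{tb})+(e_{st}-e_{tb})(e_{as}-e_{sb})=\alpha(s,t,b)-\alpha(a,s,t),$$
where terms involving $a$ are omitted if $s=\min T$. So the only nonzero entries of $\omega^2$ are $e_{0t}e_{t\infty}$, in the positions $(\{0,t\},\emptyset)$.

For nonempty $S\subseteq\{1,\dots,m\}$, let $z_S$ be the flat $\{v_i=0\text{ for }i\in S\cup\{0\}\}$. We construct $o_S\in C_{z_S}$ of length $2|S|$ and, for $|S|<m$, an element $b_S\in C_{z_S}$ of length $2|S|+1$, such that
$$o_{\{t\}}=e_{0t}e_{t\infty},\qquad db_S=-o_S,\qquad o_S=\sum_{s\in S}(e_{s^-s}-e_{ss^+})\,b_{S\setminus s}\quad(|S|\ge2).\tag{7}$$
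Neighbours are now taken in $S\cup\{0,\infty\}$.

Proceed by induction on $q=|S|$. Let $\beta_q$ be the matrix whose entries are the $b_S$ with $|S|=q$, in the positions $(S\cup\{0\},\emptyset)$. The $o_S$ are the entries of $\omega^2$ if $q=1$, and of $\omega\beta_{q-1}$ if $q>1$. The matrix $\omega^2$ is supported in column $\emptyset$, while row $\emptyset$ of every matrix here is zero. Hence
$$d(\omega\beta_1)=\omega^2\omega=0,\qquad d(\omega\beta_{q-1})=\omega^2\beta_{q-2}=0\quad(q>2).$$
So $o_S$ is a cocycle.

If $z_S\subset Z_\pi$, then $r(\pi)\le q$. By (3), the cohomology of $C_{z_S}$ therefore lies in lengths at least $(q+1)m-(m-1)q=m+q$. This exceeds $2q$ when $q<m$, so $b_S$ exists.

Put $\Omega=\omega+\beta_1+\dots+\beta_{m-1}$. Then
$$d\Omega+\Omega^2=\omega\beta_{m-1}.$$
The only entry of this matrix is $o=o_{\{1,\dots,m\}}$, in the corner position $(\{0,\dots,m\},\emptyset)$. Let $\mathfrak a\subset H^*(C)$ be the ideal generated by the classes of all the $e_{st}$, including those with $t=\infty$.

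**Lemma 3.** *If $C$ is formal, then $[o]\in\mathfrak a$.*

*Proof.* All entries of $\Omega$ are odd, so no signs arise in the bar convention. Put $\Omega'=\sum_k\mathsf p_k(\Omega,\dots,\Omega)$. Since $d\Omega+\Omega^2$ has only a corner entry, the $A_\infty$-morphism equations give
$$\sum_k\mathsf m_k(\Omega',\dots,\Omega')=\mathsf p_1(d\Omega+\Omega^2).$$
Let $\Omega'_j$ consist of the entries $(T,T')$ with $|T\setminus T'|=j$. They have weight $jm$ and degree $j(2m-2)+1$. By (3), they vanish for $2\le j\le m-1$. Also $\Omega'_1=[\omega]$. Taking corner entries, we find that $[o]$ is congruent modulo $\mathfrak a$ to the corner entry of $\mathsf m_{m+1}([\omega],\dots,[\omega])$.

Next we use a standard obstruction argument (compare [K]). Formality gives an $A_\infty$-isomorphism between $(H^+,\mathsf m)$ and $(H^+,\mathsf m_2)$ whose linear term is the identity. In characteristic zero it equals $\exp\xi$ for a coderivation $\xi=\xi_2+\xi_3+\cdots$ of the bar construction. Thus
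$$\mathsf m-\mathsf m_2=\sum_{k\ge1}\frac1{k!}\operatorname{ad}_\xi^{k-1}[\xi,\mathsf m_2].$$
As $\operatorname{ad}_\xi$ raises arity, $\mathsf m-\mathsf m_2$ and $[\xi,\mathsf m_2]$ have the same lowest nonzero component. By (5), the former vanishes in arities at most $m$. Hence $\mathsf m_{m+1}=[\xi_m,\mathsf m_2]$.

Since $[\omega]^2=0$, evaluating this bracket on $[\omega]$ leaves only the left and right products of $\xi_m([\omega],\dots,[\omega])$ with $[\omega]$. Their entries lie in $\mathfrak a$. ∎

### 4.3. Detecting the Massey product

**Lemma 4.** $[o]\notin\mathfrak a$.

*Proof.* We construct a linear functional that is nonzero on $[o]$ and vanishes on $\mathfrak a$.

*Step 1: a residue map.* Fix $S=\{s_1<\dots<s_q\}$. Let $\pi_i$ be the partition consisting of $\{0,s_1,\dots,s_i\}$ and singletons. For a flat $y$, let $\pi(y)$ be the coarsest partition with $y\subset Z_{\pi(y)}$. Call a flag $(M,y_1,\dots,y_\ell=z_S)$ *admissible* if $\ell\ge q$ and $\pi(y_i)=\pi_i$ for $1\le i\le q$.

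Define $\rho_S:C_{z_S}\to I_{Z_{\pi_q}}$ by sending an admissible flag to $(y_q,\dots,y_\ell)$ and every other flag to zero. We claim that
$$\rho_Sd=(-1)^qd\rho_S.$$
Suppose that omitting one term of a flag gives an admissible flag. The partitions $\pi(y_i)$ increase along the flag, $\pi_i$ covers $\pi_{i-1}$, and $\pi(y_1)\ne\pi_0$. So there are two cases.

* The flag is itself admissible. Then the admissible omissions are those of $y_q,\dots,y_{\ell-1}$.
* The sequence $\pi(y_1),\dots,\pi(y_{q+1})$ is $\pi_1,\dots,\pi_q$ with one $\pi_j$, $j<q$, repeated. Then the admissible omissions are those of $y_j$ and $y_{j+1}$. They have the same image under $\rho_S$ and opposite signs.

This proves the claim.

*Step 2: a determinant.* Put $\phi_s(u)=1$ if $u\subset E_{0s}$, and $\phi_s(u)=0$ otherwise. On flags of $I_{Z_{\pi_q}}$ ending in $z_S$, define
$$\lambda_S(u_1,\dots,u_q,z_S)=\det\big(\phi_{s_j}(u_i)\big)_{i,j},$$
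and let $\lambda_S$ vanish in other lengths. It has three properties, for $s,t\in S$.

(a) It vanishes on flags contained in $E_{st}$, because two columns agree.

(b) It vanishes on flags contained in $E_{s\infty}$, because column $s$ is zero. Indeed, $u_i\subset E_{0s}\cap E_{s\infty}$ would force $v_0=0$ on $u_i$. Since $u_i\subset Z_{\pi_q}$, this would give $u_i\subset z_S$.

(c) On flags contained in $E_{0s}$, column $s$ consists of ones. Expanding along it gives $\lambda_S=\pm\lambda'\circ d$, where $\lambda'$ is the analogous determinant with columns $S\setminus s$.

Set $\Lambda_S=\lambda_S\rho_S$.

*Step 3: $\Lambda_S(o_S)=\pm1$.* For $S=\{t\}$ we have $o_S=(M,E_{0t},z_S)-(M,E_{t\infty},z_S)$, and the value is $1$.

Let $q\ge2$. Consider a term $e\,b_{S\setminus s}$ of (7), with $e=(M,E)$ and $s=s_j$. The coordinate $v_s$ is unconstrained on every flat occurring in $b_{S\setminus s}$. So a term of (6) can be admissible only if $k<j$, and its residue is then contained in $E$. By (a) and (b), the only contribution comes from $E=E_{0s_1}$, with $k=0$.

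Put $S'=S\setminus s_1$. The remaining term $(M,E,y_1\cap E,\dots,y_\ell\cap E)$ is admissible for $S$ exactly when $(M,y_1,\dots,y_\ell)$ is admissible for $S'$. Its residue is the residue for $S'$ intersected with $E$. Moreover $\phi_t(y_i\cap E)=\phi_t(y_i)$ for $t\in S'$. By (c) and Step 1,
$$\Lambda_S(o_S)=\pm\lambda_{S'}(d\rho_{S'}b_{S'})=\pm\Lambda_{S'}(db_{S'})=\pm\Lambda_{S'}(o_{S'}).$$
The assertion follows by induction.

*Step 4: vanishing on $\mathfrak a$.* Take $S=\{1,\dots,m\}$, and extend $\Lambda=\Lambda_S$ by zero on the other summands $C_x$. Since $\dim Z_{\pi_m}-\dim z_S=m$, no flag of length $2m+1$ is admissible. By Step 1, $\Lambda$ vanishes on coboundaries, so it is defined on $H^*(C)$.

Let $e=(M,E)$ be one of the generators of $\mathfrak a$, and let $\eta\in C_x$ be a homogeneous cocycle. Then $\Lambda(e\eta)=0$ unless $\eta$ has length $2m-1$ and
$$\operatorname{codim}x=\operatorname{codim}z_S-m=\operatorname{codim}Z_{\pi_m}.$$
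In that case an admissible term of (6) with $k\ge m$ would give $x\subsetneq y_m\subset Z_{\pi_m}$, since $m<2m-1$. This is impossible by dimension. So $\rho_S(e\eta)$ is a cocycle made of flags contained in $E$. Properties (a), (b) and (c) show that $\lambda_S$ vanishes on it.

Thus $\Lambda(\mathfrak a)=0$, while $\Lambda([o])=\pm1$. ∎

Lemmas 3 and 4 show that $F$ is not formal. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We use the sheaf version of (2), together with Poincaré duality
$$H^i(M,M\setminus Z_\pi)\cong H^{BM}_{mn-i}(Z_\pi).$$

As before, $Z_\pi=\prod_BZ(B)$. Let $D_J$ be the open face of the closed chamber with stabilizer $\langle J\rangle$, where $J\subseteq\Sigma$. Then $Z(B)$ is a polyhedral fan with cells
$$\{(w_bv)_{b\in B}:v\in D_J\},\qquad (w_b)\in(W/\langle J\rangle)^B.$$
Its Borel–Moore chain complex is $\bigoplus_J\mathbb Z[(W/\langle J\rangle)^B]$, with $J$ in dimension $m-|J|$. The differential is the signed sum of the projections from $J$ to $J\cup\{s\}$.

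We apply the descent argument familiar from the Solomon–Tits theorem. Filter this complex by the total Coxeter length of the minimal coset representatives. In the associated graded complex, a tuple $(w_b)\in W^B$ contributes one generator for each subset $J$ of
$$\{s\in\Sigma:\ w_bs\text{ is longer than }w_b\text{ for all }b\in B\}.$$
These generators form the augmented cochain complex of a simplex, which is acyclic unless the displayed set is empty. Hence $H_*^{BM}(Z(B))$ is free and concentrated in dimension $m$. Its rank is $N_{|B|}$, by the Euler characteristic.

By the Künneth formula, $H^*(M,M\setminus Z_\pi)$ is concentrated in degree $m\,r(\pi)$. It is the group of top cycles. These are the functions $\gamma:W^n\to\mathbb Z$ whose sum over each coset $w\{1,s\}^B$ is zero.

Let $U=\bigsqcup_{w\in W^n}wD^n$. The set $Z_\pi\cap wD^n$ is the translate by $w$ of the diagonal of type $\pi$ in $D^n$. Using the translated Thom classes,
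$$H^*(U,U\setminus Z_\pi)=\operatorname{Fun}(W^n,\mathbb Z),$$
again in degree $m\,r(\pi)$. The element $w$ changes the orientation of $M$ by $\det w$. So restriction to $U$ sends the class of $\gamma$ to the function $w\mapsto\det(w)\gamma(w)$. This map is injective, with image $\mathcal H_\pi$.

For both $M$ and $U$, the rank $r$ part of $E_1$ lies in degree $(m-1)r$. Since $m\ge2$, both spectral sequences degenerate without extensions. On the component $D^n$ of $U$, the summand indexed by $\pi$ is $R_\pi$: the Thom classes of the edges of a forest multiply to the Thom class of its diagonal.

Finally, $F\cap U$ is the disjoint union of the images of the $\iota_w$. By naturality of (2), the restriction $H^*(F)\to H^*(F\cap U)$ is injective with image $\bigoplus_\pi\mathcal H_\pi\otimes R_\pi$. The Poincaré polynomial follows from the ranks computed above. ∎

## 6. Proof of Theorem D

We show that the sheaf version of (2) degenerates and splits. The argument adapts the idea behind Arabia's $i$-acyclicity, for which see [P].

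Let $T$ be a forest in $\Gamma$ with components $\pi$, and consider the subcomplex
$$K_T=\bigoplus_{S\subseteq T}a_S\otimes I_{Z_S}\subset K.$$
It suffices to show that the projection
$$H^*(K_T)\to a_T\otimes H^*(I_{Z_\pi})\tag{8}$$
is split surjective. Indeed, let $a_T$ run over a basis of $A$. Then every class in $E_1$ survives, which proves the statement about the associated graded ring. The sum of the sections is a filtered map $E_1\to H^*(K)$ that induces the identity on associated graded groups, so it is an isomorphism.

Order the edges $e_1,\dots,e_r$ of $T$, and put $T_i=\{e_1,\dots,e_i\}$. Choose the order so that $e_i$ is a leaf edge of the contracted forest $T/T_{i-1}$. Put
$$X_i=Z_{T_i}\setminus\bigcup_{j>i}Z_{e_j},\qquad Y_i=Z_{T_{i-1}}\setminus\bigcup_{j>i}Z_{e_j}.$$
Let $K^i$ be the quotient of $K_T$ formed by the summands with $S\supseteq T_i$. By (1) and Poincaré duality, $K^i$ computes the Borel–Moore homology of $X_i$, up to a shift. Likewise, $K^{i-1}$ is the cone of the pushforward along the closed inclusion $X_i\subset Y_i$. So it is enough to show that this pushforward is zero in the derived category of abelian groups.

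Let $B$ be the component of $T_{i-1}$ that is a leaf at the end of $e_i$. No later edge meets $B$, so $Y_i=Y'\times Z(B)$ for a locally compact space $Y'$. The projection $X_i\to Y'$ is proper, because the coordinates in $B$ lie in the orbit of one coordinate of $Y'$. The set $Z(B)$ is a closed cone and contains a point $z_0\ne0$. Define $X_i\times[0,\infty)\to Y_i$ by
$$((y,z),t)\mapsto\begin{cases}(y,(1-t)z),&t\le1,\\ (y,(t-1)z_0),&t\ge1.\end{cases}$$
This map is proper and extends the inclusion. The pushforward therefore factors through the Borel–Moore chains of $X_i\times[0,\infty)$, which are acyclic.

Hence each map $H^*(K^{i-1})\to H^*(K^i)$ is split surjective, and so is their composite (8). ∎
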